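\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\tin}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

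\title{Equations for the Multiview Hilbert Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space of $n\geq 3$ pinhole cameras is known to be birational to a component
$\Gamma_n$ of a multigraded Hilbert scheme $\cH_n$. We determine the whole scheme.
The multifocal tensors embed $\cH_n$ in a product of projective spaces, and the image
is defined by explicit equations of degree at most five. An analogous theorem holds in
all dimensions. For $n=3$ the Hilbert scheme is non-reduced and has five components,
and $\Gamma_3$ is smooth. For every $n\geq 4$, the component $\Gamma_n$ is singular and
is not the largest one. The dimension of $\cH_n$ is $\frac29 n^3+O(n^2)$.
\end{abstract}
\maketitle

\section{Introduction}

In {\em multiview geometry} \cite{HZ}, a camera is a linear projection
$\PP^3\dashrightarrow\PP^2$, given by a $3\times4$-matrix of rank $3$.
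A tuple $A=(A_1,\ldots,A_n)$ of cameras gives a rational map
$$\PP^3\dashrightarrow(\PP^2)^n,\qquad v\mapsto(A_1v,\ldots,A_nv).$$
The polynomials vanishing on its image form the {\em multiview ideal}
$J_A\subset K[x,y,z]$, where $(x_i:y_i:z_i)$ are coordinates on the $i$th plane.
Aholt, Sturmfels and Thomas \cite{AST} found that for generic $A$ its lexicographic
initial ideal is
$$M_n=\langle\, x_ix_j,\ x_iy_jy_k,\ y_iy_jy_ky_l\ :\ i,j,k,l\in[n]\text{ distinct}\,\rangle .$$
Let $\cH_n$ be the multigraded Hilbert scheme \cite{HS} of ideals with the
$\ZZ^n$-graded Hilbert function of $M_n$. The closure in $\cH_n$ of the set of generic
multiview ideals is the {\em compactified camera space} $\Gamma_n$, a variety of
dimension $11n-15$. Their main theorem \cite[Theorem 6.3]{AST} says that $\Gamma_n$ is an
irreducible component of $\cH_n$ when $n\geq3$.

That theorem has been extended in two ways. Lieblich and Van Meter \cite{LV} proved
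that the moduli space of $n\geq 3$ cameras with distinct centers is open in the Hilbert
scheme of $(\PP^2)^n$. Ito, Miura and Ueda \cite{IMU} obtained a component for cameras
$\PP^d\dashrightarrow\PP^{m_i}$ with $\sum m_i\geq2d-1$. These results describe the Hilbert
scheme near the multiview varieties themselves. Our aim is a description that holds
at every point, including the boundary of $\Gamma_n$ and the other components.

Section 2 contains the main result, Theorem \ref{thm:main}. Every ideal on $\cH_n$ has
fundamental matrices, trifocal tensors and quadrifocal tensors. These define an
isomorphism from $\cH_n$ onto the scheme cut out by the {\em transfer equations}, which
have degree at most five. It identifies $\Gamma_n$ with the closure of the set of
multifocal tensors of actual cameras. We prove this for cameras of all dimensions.
In particular, the main component of the Hilbert scheme of the diagonal is
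the variety $X_{d,n}$ discussed by Cartwright and Sturmfels \cite[\S3]{CS}.

In Section 3 we solve the equations for three cameras. The scheme $\cH_3$ has five
components, of dimensions $18,15,15,15,15$. Each is smooth, but $\cH_3$ is not reduced.
The component $\Gamma_3$ is cut out in $\cH_3$ by trilinear equations in the trifocal
tensors. This supplies the coordinates on $\Gamma_3\subset\cH_3$ requested in
\cite[Remark 6.6]{AST}.

Section 4 returns to $n$ cameras. We recover \cite[Theorem 6.3]{AST} in a few lines, and
we show that $\Gamma_n$ is singular for all $n\geq4$. One might hope for an analogue of
Theorem \ref{thm:main} that defines $\Gamma_n$ itself by equations whose degree is
independent of $n$. We prove that no such equations exist.

In Section 5 we compare $\Gamma_n$ with the other components. It has the largest
dimension only for $n=3$. Theorem \ref{thm:dim} gives the asymptotic formula
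$\dim\cH_n=\frac29n^3+O(n^2)$.

\section{The Transfer Equations}

Let $K$ be an algebraically closed field of any characteristic. Fix $d\geq1$ and
$m=(m_1,\ldots,m_n)$ with $1\leq m_i\leq d$ and $|m|=\sum m_i>d$. The case of pinhole
cameras is $d=3$ and $m=(2,\ldots,2)$.

Let $W_i$ be a vector space with basis $\uu_{i0},\ldots,\uu_{im_i}$ and coordinates
$w_{i0},\ldots,w_{im_i}$. Put $W=\bigoplus W_i$ and $\ww_i=\sum_jw_{ij}\uu_{ij}$.
The ring $S=K[w]$ is $\ZZ^n$-graded by $\deg w_{ij}=e_i$, and the group
$\GG=\prod{\rm GL}(W_i)$ acts on it. We give $w_{ij}$ the {\em weight} $j$, and we fix a
lexicographic order in which variables of higher weight are larger.

Write $D_k=\{a\in\NN^n: a\leq m,\ |a|=k\}$. For $0\leq\alpha\leq m$ set
$w_\alpha=\prod_{\alpha_i>0}w_{i\alpha_i}$ and $\pp_\alpha=\langle w_{ij}:j>\alpha_i\rangle$.
Then
$$M\,:=\,\langle w_\alpha:|\alpha|>d\rangle\,=\,\bigcap_{b\in D_d}\pp_b .$$
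Indeed, a monomial lies in either side exactly when the largest weights that occur in
its $n$ groups of variables add up to more than $d$. Monomials outside $M$ are called
{\em standard}.

Let $\cH$ be the multigraded Hilbert scheme containing $M$. It is projective \cite{HS}.
A radical Borel-fixed ideal is the only Borel-fixed ideal with its Hilbert function
\cite[Theorem 3.5]{CDG1}. Borel's fixed point theorem therefore gives:
\begin{equation}\label{eq:borel}
\text{every non-empty closed $\GG$-stable subset of $\cH$ contains $M$.}
\end{equation}
In particular, all components pass through $M$, and the $\GG$-translates of any
neighborhood of $M$ cover $\cH$.

For $a\in\NN^n$ we regard $W^a=\bigotimes_i\wedge^{a_i}W_i$ as a summand of
$\wedge^{|a|}W$. Consider a collection $T=(T_a)_{a\in D_{d+1}}$ of tensors $T_a\in W^a$.
For $p=(p_1,\ldots,p_n)\in W$ put
$$T_a[p]\,=\,T_a\wedge\bigwedge_{i\,:\,a_i>0}p_i .$$
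Let $I(T)\subset S$ be the ideal generated by the entries of all the
$T_a[\ww]$, where $\ww=(\ww_1,\ldots,\ww_n)$.

The tensors also produce points. Given $b\in D_d$, let $\xi$ be a list of linear forms
$\xi_{ij}\in W_i^*$, for $0\leq j<b_i$, with indeterminate coefficients. The {\em transfer}
$\tau_b(\xi)\in W$ has the following components. If $b_i<m_i$, then
$\tau_b(\xi)_i\in W_i$ is the contraction of $T_{b+e_i}$ with the $d$ forms in $\xi$.
If $b_i=m_i$, then $\tau_b(\xi)_i$ is
$\xi_{i0}\wedge\cdots\wedge\xi_{i,m_i-1}\in\wedge^{m_i}W_i^*\simeq W_i$.
In both cases the forms $\xi_{ij}$ vanish on $\tau_b(\xi)_i$.
The {\em transfer equations} are the identities in $\xi$
\begin{equation}\label{eq:transfer}
T_a[\tau_b(\xi)]\,=\,0\qquad\text{for all }a\in D_{d+1}\text{ and }b\in D_d .
\end{equation}
Their coefficients are multihomogeneous of degree at most $d+2$ in $T$.
They define a $\GG$-stable closed subscheme $\cT\subseteq\prod_{a\in D_{d+1}}\PP(W^a)$.

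A camera configuration is a linear map $A=(A_1,\ldots,A_n):K^{d+1}\to W$. We call it
{\em generic} if all its maximal minors are non-zero. Its {\em multifocal tensors}
$T_a(A)$ are the components in $W^a$ of the exterior product of the columns of $A$.
These are the Grassmann tensors of \cite{HSc}. The multiview ideal $J_A$ is defined as
in the Introduction.

\begin{theorem}\label{thm:main}
The rule $T\mapsto I(T)$ is an isomorphism of schemes $\cT\simeq\cH$. For generic $A$ it
sends $T(A)$ to $J_A$. Hence it identifies the closure of the set of all such $T(A)$
with the compactified camera space.
\end{theorem}

Two lemmas provide the morphisms in the two directions. Let
$T^0_a=\bigotimes_i\uu_{i0}\wedge\cdots\wedge\uu_{i,a_i-1}$. The {\em pivot} of $T_a$ is its
coefficient at this basis tensor. Let $\lambda(t)\in\GG$ multiply $\uu_{ij}$ by $t^j$.
If all pivots are non-zero, then $\lambda(t)T$ tends to $T^0$ in $\prod\PP(W^a)$ as $t\to0$.

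\begin{lemma}\label{lem:basis}
Let $R$ be a local $K$-algebra with residue field $K$, and suppose that the tensors
$T_a\in W^a\otimes R$ have unit pivots. Then the standard monomials span $R[w]/I(T)$.
If \eqref{eq:transfer} holds, they form a basis, and a homogeneous polynomial lies in
$I(T)$ if and only if it vanishes at all transfers.
\end{lemma}

\begin{proof}
Let $a\in D_{d+1}$, and let $\alpha$ satisfy $a\leq\alpha\leq m$ and have the same support
as $a$. The entry of $T_a[\ww]$ indexed by the sets $\{0,\ldots,a_i-1,\alpha_i\}$ has
leading monomial $w_\alpha$, with the pivot as coefficient up to sign. These monomials
generate $M$. This proves the first claim.

Assume \eqref{eq:transfer}. Evaluation at the transfers is a map
$R[w]\to\bigoplus_bR[\xi]$ that kills $I(T)$. It suffices to show that this map is
injective on the span of the standard monomials of any given degree. A map from a finite
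free $R$-module to a free module is injective if it is so modulo the maximal ideal.
We may therefore take $R=K$.

Suppose that a homogeneous $f\neq0$ vanishes at all transfers of $T$. Then
$f\circ\lambda(t)^{-1}$ vanishes at all transfers of $\lambda(t)T$. Rescale and let $t\to0$.
We find that the part of $f$ of highest weight vanishes at all transfers of $T^0$.
For $T^0$ and general $\xi$, the vector $\tau_b(\xi)_i$ spans the common kernel of the
$\xi_{ij}$ in $\langle\uu_{i0},\ldots,\uu_{ib_i}\rangle$. These transfers are dense in
$V(\pp_b)\subset\prod\PP(W_i)$. Hence the part of $f$ of highest weight lies in
$\bigcap_b\pp_b=M$, and $f$ is not a combination of standard monomials.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\mathcal I$ be the universal ideal on $\cH$, and let $a\in D_{d+1}$. The sections $T_a$
of $W^a\otimes\mathcal O_{\cH}$ for which $T_a\wedge\ww_1\wedge\cdots\wedge\ww_n$ has entries in
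$\mathcal I$ form a line subbundle. Its formation commutes with base change.
\end{lemma}

\begin{proof}
Put $\one=(1,\ldots,1)$. Exterior multiplication by $\ww_1+\cdots+\ww_n$ makes
$$C^k=\bigoplus_{v\in\NN^n,\ |v|=k}W^{a+\one+v}\otimes\mathcal I_{\one+v}\qquad(k\geq0)$$
a bounded complex of vector bundles on $\cH$. Use the isomorphisms
$\wedge^cW_i\simeq\wedge^{m_i+1-c}W_i^*$. The fiber of $C^\bullet$ at an ideal $I$ becomes
the part of degree $\one+m-a$ in the Koszul complex of the truncation $I_{\geq\one}$.
So its $k$th cohomology is
\begin{equation}\label{eq:tor}
\Tor^S_{|m-a|-k}(I_{\geq\one},K)_{\one+m-a}.
\end{equation}

We compute this for $I=M$. The ideal $M_{\geq\one}$ is generated by the monomials
$\prod_{i=1}^nw_{i\alpha_i}$ with $|\alpha|>d$. List them by decreasing $|\alpha|$.
Any $\alpha'$ listed before $\alpha$ has $\alpha'_i>\alpha_i$ for some $i$. It follows that
the colon ideal of the earlier generators by the one indexed by $\alpha$ is $\pp_\alpha$.
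Thus $M_{\geq\one}$ is filtered by the modules $(S/\pp_\alpha)(-\one)$, and their Koszul
resolutions add up to a linear resolution, as in \cite{HT}. Consequently
\eqref{eq:tor} vanishes for $k>0$, and for $k=0$ it has dimension
$$\sum_{|\alpha|>d}\ \prod_{i=1}^n\binom{m_i-\alpha_i}{m_i-a_i}\,=\,1 .$$
Here a non-zero term requires $\alpha\leq a$, and hence $\alpha=a$.

By semicontinuity and \eqref{eq:borel}, all fibers of $C^\bullet$ are exact in positive
degrees. So $\ker(C^0\to C^1)$ is a line subbundle, compatible with base change. Finally,
the Koszul sequences
$$0\to\wedge^{a_i}W_i\to\wedge^{a_i+1}W_i\otimes S_{e_i}\to\wedge^{a_i+2}W_i\otimes S_{2e_i}$$
are exact. Hence an element of $W^{a+\one}\otimes S_\one$ is killed by all $\ww_i$ exactly
when it equals $T_a\wedge\ww_1\wedge\cdots\wedge\ww_n$ for some $T_a\in W^a$, and this $T_a$ is
unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
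Decomposable tensors span $(W^a)^*$, so every point of $\cT$ has a $\GG$-translate with
non-zero pivots. By Lemma \ref{lem:basis}, $T\mapsto I(T)$ is a morphism $\cT\to\cH$.
Lemma \ref{lem:line} gives an equivariant morphism $\mu:\cH\to\prod\PP(W^a)$, and clearly
$\mu(I(T))=T$. It remains to show that $T=\mu(I)$ satisfies $I(T)=I$ and
\eqref{eq:transfer}. By \eqref{eq:borel}, we need only do this for the universal ideal $I$
over the local ring $R$ of $\cH$ at $M$.

The entries of $T_a^0[\ww]$ lie in $M$, so $\mu(M)=T^0$, and the pivots of $T$ are units.
Each $w_{i0}$ is a non-zerodivisor modulo $M$, and by flatness also modulo $I$.
The entries of $T_a[\ww]\cdot\prod_{a_i=0}w_{i0}$ lie in $I$, so $I(T)\subseteq I$.
The standard monomials span $R[w]/I(T)$ and are a basis of $R[w]/I$. Thus $I(T)=I$.

Fix $b\in D_d$. Let $R'$ be the localization of $R[\xi]$ at the closed point over $M$
given by $\xi_{ij}=w_{ij}$. A polynomial with a unit coefficient is a non-zerodivisor, so
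$R[\xi]\subseteq R'$. Let $Z\subset\prod\PP(W_i)\times\Spec R'$ be defined by $I$ and the
forms $\xi_{ij}$. Its closed fiber is supported at the point
$(\uu_{1b_1},\ldots,\uu_{nb_n})$. Near that point $V(M)$ equals the smooth $d$-fold
$V(\pp_b)$, and the $d$ forms cut it transversally. By the local criterion for flatness
\cite[Corollary to Theorem 22.5]{Mat}, the proper scheme $Z$ is finite and flat of degree
one over $R'$. So $Z$ is a section, given by unimodular vectors $p_i\in W_i\otimes R'$.

If $b_i<m_i$, contract the equation $T_{b+e_i}[p]=0$ with $\xi$. All forms in $\xi$ vanish
on $p$, so we obtain $\tau_b(\xi)_i\wedge p_i=0$. The same holds if $b_i=m_i$, since then
$p_i$ generates the common kernel of the $\xi_{ij}$. Each $\tau_b(\xi)_i$ is thus a multiple
of $p_i$. Therefore $I$ vanishes at $\tau_b(\xi)$, which proves \eqref{eq:transfer}.

Now let $A$ be generic. After projecting to $\bigoplus_{a_i>0}W_i$, the columns of $A$ and
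the vectors $A_iv$ with $a_i>0$ are linearly dependent. Hence $T_a(A)[Av]=0$, that is,
$I(T(A))\subseteq J_A$. For general $\xi$, the $d$ forms $\xi_{ij}\circ A_i$ have a
one-dimensional common kernel $Kv$, and $\tau_b(\xi)_i$ is a multiple of $A_iv\neq0$.
So $J_A$ vanishes at all transfers. This gives $T(A)\in\cT$, and
Lemma \ref{lem:basis} gives $J_A\subseteq I(T(A))$.
\end{proof}

\begin{remark}
That $M$ is the generic initial ideal of $J_A$ is known; see \cite{AST,Li,CDG2}.
Degenerating to a union of Schubert varieties is an idea of Brion \cite{Br}, which was
used in \cite{CS}. Transfer is a standard operation in computer vision \cite{HZ}.
Osserman and Trager \cite{OT} interpreted multifocal tensors as multigraded Chow forms.
From that viewpoint, \eqref{eq:transfer} is an analogue of the equations of Chow and van der
Waerden \cite[Chapter 4]{GKZ}, and Lemma \ref{lem:line} is in the spirit of \cite{ESW}.
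The new point is that the tensors exist in every flat family and recover the scheme
structure of $\cH$.
\end{remark}

When all $m_i=d$, the scheme $\cH$ is the Hilbert scheme $H_{d+1,n}$ of the diagonal in
$(\PP^d)^n$. The closure of the set of all $T(A)$ is then Lafforgue's variety $X_{d+1,n}$.
Cartwright and Sturmfels \cite[\S3]{CS} asked whether the two spaces agree.

\begin{corollary}
For all $d$ and $n$, the main component of $H_{d+1,n}$ is isomorphic to $X_{d+1,n}$.
\end{corollary}

From now on we consider pinhole cameras, with $(w_{i0},w_{i1},w_{i2})=(z_i,y_i,x_i)$.
The tensors $T_a$ are the fundamental matrices, the trifocal tensors and the quadrifocal
tensors. Restricting an ideal to $k\geq2$ of the cameras forgets the tensors that involve
other cameras. This is a morphism $\cH_n\to\cH_k$, and it maps $\Gamma_n$ onto $\Gamma_k$.

Let $\cU_n\subset\cH_n$ be the affine open subscheme on which all pivots are non-zero.
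By a {\em monic system} we mean a list of multilinear forms
$$F_{ij}=x_ix_j+\cdots,\qquad G_{i;jk}=x_iy_jy_k+\cdots,\qquad H_{ijkl}=y_iy_jy_ky_l+\cdots,$$
one for each generator of $M_n$, in which a variable $x_r$ appears only if it divides
the displayed term. The remaining terms are then standard and have smaller weight.

\begin{corollary}\label{cor:chart}
The points of $\cU_n$ over any $K$-algebra are the monic systems that are Gr\"obner bases.
A monic system over $K$ is a Gr\"obner basis if, for each $b\in D_3$, its zero set meets
every product of linear subspaces of codimensions $b_1,\ldots,b_n$.
\end{corollary}

\begin{proof}
The entries with $\alpha=a$ in the proof of Lemma \ref{lem:basis}, divided by the pivots,
form a monic system. It is the reduced Gr\"obner basis of $I(T)$. Conversely, a monic
Gr\"obner basis defines a point of $\cH_n$ whose fibers tend to $M_n$ under $\lambda(t)$.
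So it lies in the $\lambda$-stable open set $\cU_n$.

Let $I$ be generated by a system as in the second statement. The incidence property
passes to the limit $V(\tin I)\subseteq V(M_n)$. A general product of codimension $b$
meets $V(M_n)$ only in a general point of $V(\pp_b)$. Hence
$\tin I\subseteq\bigcap\pp_b=M_n$.
\end{proof}

We shall usually set $z_i=1$. The coordinate ring of $\cU_n$ is generated by the
coefficients of the monic system. It is positively graded by $\lambda$: the degree of a
coefficient is the drop in weight from the leading term.

\section{Three Cameras}

For $n=3$, Theorem \ref{thm:main} places $\cH_3$ in $(\PP^8)^3\times(\PP^{26})^3$.
Throughout this section $\{i,j,k\}=\{1,2,3\}$. The trifocal tensor $T_i=T_{\one+e_i}$ is a
trilinear form in a point of the $i$th plane and lines in the other two planes.
Given a point $c_i\in W_i$ and a line $\ell\in W_k^*$, it yields a point
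$T_i(c_i,\ell)\in W_j$. We write $\times$ for the cross product.

\begin{theorem}\label{thm:three}
The scheme $\cH_3$ has exactly five irreducible components: $\Gamma_3$, of dimension $18$,
and four components of dimension $15$. All five are smooth varieties. The locus where
$\cH_3$ is not reduced is irreducible of dimension $12$. As a subscheme of $\cH_3$, the
variety $\Gamma_3$ is defined by the equations
\begin{equation}\label{eq:trilinear}
T_k\bigl(c_k,\ c_i\times T_j(c_j,\ell),\ c_j\times T_i(c_i,\ell)\bigr)=0,
\end{equation}
for $k=1,2,3$, all points $c_1,c_2,c_3$, and all lines $\ell$ through $c_k$.
\end{theorem}

The proof depends on a normal form for the chart $\cU_3$.

\begin{proposition}\label{prop:chart3}
We have $\cU_3\simeq\mathbb A^9\times\Spec B$, where $B$ is generated by $q_i$, $\alpha_i$ and
$s_{ri}$, for $r,i\in\ZZ/3$, subject to the relations
\begin{equation}\label{eq:B}
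s_{r1}+s_{r2}+s_{r3}=0,\qquad q_is_{ri}=0,\qquad \sum_iq_i\alpha_is_{r,i+1}=0 .
\end{equation}
\end{proposition}

\begin{proof}
We work over an arbitrary $K$-algebra. A monic system can be written uniquely as
$$F_{ij}=X_{ij}X_{ji}-E_{ij},\qquad G_i:=G_{i;jk}=X_{ij}P_i+N_{ij}.$$
Here $X_{ij}-x_i$ is a polynomial in $y_i$, and $E_{ij}$ is a polynomial in $y_i,y_j$.
Further, $P_i=y_jy_k+\cdots$ is a polynomial in $y_j,y_k$, and $N_{ij}$ is a polynomial in
$y_1,y_2,y_3$. All have degree at most one in each variable. Let $h_{ji}=h_{ji}(y_j)$ be the
coefficient of $y_iy_k$ in $N_{ij}$. Then
\begin{equation}\label{eq:spair}
X_{ji}G_i-P_iF_{ij}-h_{ji}G_j\,=\,X_{ji}(N_{ij}-h_{ji}P_j)+P_iE_{ij}-h_{ji}N_{ji}.
\end{equation}
The right side involves only standard monomials, so it vanishes for a Gr\"obner basis.
The coefficient of $x_j$ gives $N_{ij}=h_{ji}P_j$. Since $P_i$ is a non-zerodivisor, it follows
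that $E_{ij}=h_{ij}h_{ji}$. Thus
\begin{equation}\label{eq:normal}
F_{ij}=X_{ij}X_{ji}-h_{ij}h_{ji},\qquad
G_i=X_{ij}P_i+h_{ji}P_j=X_{ik}P_i+h_{ki}P_k .
\end{equation}
Put $\delta_1=X_{12}-X_{13}$, $\delta_2=X_{21}-X_{23}$ and $\delta_3=X_{31}-X_{32}$.
The two expressions for each $G_i$ agree exactly when the rows $\phi_1,\phi_2,\phi_3$ of
$$\Phi=\begin{bmatrix}\delta_1&h_{21}&-h_{31}\\ h_{12}&\delta_2&-h_{32}\\
h_{13}&-h_{23}&\delta_3\end{bmatrix}$$
are syzygies on $P=(P_1,P_2,P_3)$. The entries of the $i$th column have degree at most one
in $y_i$ and involve no other variable.

Conversely, we claim that every system \eqref{eq:normal} is a Gr\"obner basis. First, the
cross product $v$ of two rows of $\Phi$ is a constant multiple of $P$. Indeed, we have
$v_iP_j=v_jP_i$, and $v_1$ is a combination of $y_2y_3,y_2,y_3,1$. Subtract a multiple of $P$
to remove the term $y_2y_3$ from $v_1$. If $v_1$ were still non-zero, the relations would force
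its leading monomial to be divisible by both $y_2$ and $y_3$. So $v_1=0$, and then $v=0$.

Write $\phi_2\times\phi_3=\kappa_1P$, $\phi_3\times\phi_1=\kappa_2P$ and
$\phi_1\times\phi_2=\kappa_3P$. Then $\det\Phi=\kappa_1\phi_1\cdot P=0$, and
\begin{align*}
&X_{31}F_{12}-X_{21}F_{13}-\delta_1F_{23}\\
&\quad=X_{31}(\delta_1\delta_2-h_{12}h_{21})+X_{21}(\delta_1\delta_3+h_{13}h_{31})
-\delta_1(\delta_2\delta_3-h_{23}h_{32})\\
&\quad=\kappa_3G_3+\kappa_2G_2-(\kappa_1\delta_1+\kappa_2h_{12}+\kappa_3h_{13})P_1 .
\end{align*}
The last product is the expansion of $\det\Phi$ along the first column, so it is zero.
By symmetry, this settles the S-pairs $(F_{ij},F_{ik})$. The pairs $(F_{ij},G_i)$ are settled
by \eqref{eq:spair}. The leading terms of $F_{jk}$ and $G_i$ are coprime, and the pairs
$(G_i,G_j)$ follow from the chain criterion through $F_{ij}$. Buchberger's criterion, which
holds for monic polynomials over any ring, proves the claim.

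A point of $\cU_3$ therefore consists of $P$, three syzygies $\phi_r$ of the given shape, and
the six free coefficients of $X_{12},X_{21},X_{31}$. We choose coordinates $a_{ij},q_i$ on the
space of all $P$ by writing
$$P_i=P_i^0+q_i,\qquad P_i^0=(y_j-a_{ji})(y_k-a_{ki})-(a_{jk}-a_{ji})(a_{kj}-a_{ki}).$$
In a syzygy $\sum_i(s_iy_i+t_i)P_i=0$, the cubic and quadratic terms give
\begin{equation}\label{eq:st}
s_1+s_2+s_3=0,\qquad t_i=s_ja_{ij}+s_ka_{ik}.
\end{equation}
These conditions imply $\sum_i(s_iy_i+t_i)P^0_i=0$. By linearity and symmetry it is enough to
check this for $s=(1,-1,0)$, where it is the identity
$$(y_1-a_{12})P_1^0-(y_2-a_{21})P_2^0+(a_{31}-a_{32})P_3^0=0 .$$
So the only further conditions are $q_is_i=0$ and $\sum q_it_i=0$. Put
$\alpha_i=a_{i,i+1}-a_{i,i+2}$. Then \eqref{eq:st} gives $t_i=\alpha_is_{i+1}-a_{i,i+2}s_i$,
and we obtain \eqref{eq:B}. The three coordinates $a_{i,i+2}$ remain free.
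\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The components of $\cH_3$, their singular loci, and the components of the non-reduced locus
are $\GG$-stable. By \eqref{eq:borel} we may work in $\cU_3$.

If two of the $q_i$ are non-zero at a point of $\Spec B$, then $s=0$. If only $q_i$ is
non-zero, then $s_{ri}=\alpha_is_{r,i+1}=0$ for all $r$. Hence the components of $\Spec B$ are
the five linear spaces
$$\{q=0\},\qquad\{s=0\},\qquad\{q_j=q_k=\alpha_i=s_{1i}=s_{2i}=s_{3i}=0\}\quad(i=1,2,3).$$
Their dimensions are $9,6,6,6,6$. As $\dim\Gamma_3=18$, the first one gives $\Gamma_3$.

Let $B'$ be defined by the linear and quadratic relations in \eqref{eq:B}. It is graded by
the monomials in $q$. The summand for a positive power of $q_i$ is a copy of the polynomial
ring $K[\alpha,s_{1,i+1},s_{2,i+1},s_{3,i+1}]$. The summand for a monomial involving two or three
of the $q_i$ is a copy of $K[\alpha]$. Put $\nu_{ri}=q_i\alpha_is_{r,i+1}$. This description
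shows that $B'/\langle\nu_{ri}\rangle$ embeds in the product of the coordinate rings of the
five linear spaces. So the $\nu_{ri}$ generate the nilradical of $B$.

The nine $\nu_{ri}$ are linearly independent over $K[\alpha]$ in $B'$. In passing to $B$, the
only relations imposed in degree one in both $q$ and $s$ are $\sum_i\nu_{ri}=0$. Hence no
non-zero element of $K[\alpha]$ kills $\nu_{11}$, and its annihilator lies in
$\langle q,s\rangle$. On the other hand, $q_j$, $q_k$ and $s_{r'i}$ kill $\nu_{ri}$. So do $q_i$
and $s_{r'j}s_{r''k}$, as we see by multiplying the cubic relation by them. The nilradical
thus has support $\{q=s=0\}$, which has dimension $12$ in $\cU_3$.

Finally, take $c_i=\uu_{i2}$ and let $\ell$ be the line $z_3=0$. With pivots equal to $1$, we
have $P_i=\pm T_i(c_i,c_j\times\ww_j,c_k\times\ww_k)$. The coefficients of $y_3$ in $P_2$ and
$P_1$ are $y_1-a_{12}$ and $y_2-a_{21}$. So the points $T_2(c_2,\ell)$ and $T_1(c_1,\ell)$ have
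$(z,y)$-coordinates $\pm(1,a_{12})$ and $\pm(1,a_{21})$. The left side of
\eqref{eq:trilinear} is then $\pm P_3(a_{12},a_{21})=\pm q_3$. Likewise we get $q_1$ and $q_2$.
Up to scalars, the other equations \eqref{eq:trilinear} are $\GG$-translates of these three, so they vanish on
$\Gamma_3$. Hence \eqref{eq:trilinear} defines $\Gamma_3$ on $\cU_3$ and on all its translates.
\end{proof}

\begin{remark}
A general trifocal tensor determines its three cameras up to a change of world coordinates
\cite{HZ}. In characteristic zero, the projection $\Gamma_3\to\PP^{26}$ is therefore an
equivariant resolution of singularities of the trifocal variety. Theorem \ref{thm:three}
also separates $\cH_3$ from $H_{3,3}$. The two schemes have the same number of monomial ideals
\cite[Remark 6.6]{AST}, but $H_{3,3}$ is reduced and has seven components \cite[\S5]{CS}.
Ramkumar and Sammartano \cite[Question 7.1]{RS} ask whether a multigraded Hilbert scheme
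of this kind, containing only radical ideals, must be reduced. The scheme $\cH_3$ is a
counterexample.
\end{remark}

\section{The Distinguished Component}

Each transfer equation involves at most seven cameras. So membership in $\cH_n$ can be
tested on seven cameras at a time. For $\Gamma_n$ there is no such test. Part (a) below is
\cite[Theorem 6.3]{AST}; we include it to show how it follows from the preceding sections.

\begin{theorem}\label{thm:gamma}
The compactified camera spaces have the following properties.
\begin{enumerate}
\item[(a)] For $n\geq3$, $\Gamma_n$ is an irreducible component of $\cH_n$.
\item[(b)] For $n\geq4$, $\Gamma_n$ is singular at $M_n$.
\item[(c)] Fix $k\geq2$. For all large $n$ there is an ideal in $\cH_n\setminus\Gamma_n$ whose
restriction to any $k$ cameras lies in $\Gamma_k$. Hence the degrees of multihomogeneous
equations needed to define $\Gamma_n$ in $\prod\PP(W^a)$, even as a set, are unbounded.
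\end{enumerate}
\end{theorem}

Here and in Section 5 we construct ideals by means of Corollary \ref{cor:chart}.
Let $V_i=K^2$ be the affine plane with coordinates $(x_i,y_i)$, and let $Y_i\subset V_i$ be the
line $x_i=0$. We embed a product of some of the $V_i$ in $V_1\times\cdots\times V_n$ by setting
the other coordinates to zero. A threefold {\em covers} $b\in D_3$ if its closure meets every
product of linear subspaces of codimension $b$. Thus the {\em prism} $V_i\times Y_j$ covers
$2e_i+e_j$, and the {\em cube} $Y_i\times Y_j\times Y_k$ covers $e_i+e_j+e_k$. Consider also a
hypersurface in a product of linear spaces of dimensions $a_i$, with $|a|=4$. It covers
$a-e_i$ whenever its equation depends on the $i$th factor. A monic system gives a point of
$\cU_n$ as soon as it vanishes on threefolds that cover all of $D_3$.

For $E\subseteq[n]$ put $y^E=\prod_{l\in E}y_l$. We write $E-l$ and $E+l$ for deleting and
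adding an element. Let $\cE$ be a family of $4$-subsets of $[n]$, any two of which share at
most one element. Given scalars $t_{E,l}\in K^*$ for $l\in E\in\cE$, set
$$H_E=y^E-\sum_{l\in E}t_{E,l}\,y^{E-l}\qquad\text{for }E\in\cE ,$$
and let all other members of the monic system be monomials. This system vanishes on all
prisms, on the cubes of the triples contained in no member of $\cE$, and on the hypersurfaces
$\{H_E=0\}\subset\prod_{l\in E}Y_l$. So it defines an ideal $I_t\in\cU_n$.

\begin{lemma}\label{lem:forest}
If the incidence graph between $[n]$ and $\cE$ has no cycle, then $I_t\in\Gamma_n$.
\end{lemma}

\begin{proof}
Order $\cE$ so that each member shares at most one element with the union of the earlier
ones. Number the cameras in order of appearance. Then distinct members have distinct largest
elements.

Choose row vectors $\zz_1,\ldots,\zz_n\in K^4$ in turn. If $l$ is the largest element of some
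$E\in\cE$, take $\zz_l$ general in the span of the vectors indexed by $E-l$. Otherwise take it
general in $K^4$. By induction, any three of the vectors are independent, and the dependent
quadruples are exactly the members of $\cE$. Indeed, if another earlier triple had the same
span as $E-l$, then an earlier member would contain $E-l$.

Choose general rows $\yy_l$ and $\xx_l$. Let $u_{E,l}\neq0$ be the determinant of the rows
$\zz_i$, $i\in E$, with $\zz_l$ replaced by $\yy_l$. Since the incidence graph is a forest, the
equations $t_{E,l}=\theta_lu_{E,l}/c_E$ have a solution with $\theta_l,c_E\in K^*$. Next choose
$\zz'_1,\ldots,\zz'_n$ in turn so that
$$\det(\zz_i+\varepsilon\zz'_i:i\in E)=c_E\,\varepsilon+O(\varepsilon^2)\qquad\text{for all }E\in\cE .$$
The condition for $E$ is met by the choice of $\zz_l'$, where $l$ is its largest element.

Let the $l$th camera have rows $\zz_l+\varepsilon\zz_l'$, $\varepsilon\theta_l\yy_l$ and
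$\varepsilon^2\xx_l$. This configuration is generic for all but finitely many $\varepsilon$.
As $\varepsilon\to0$, each multifocal tensor tends to $T_a^0$, except for the quadrifocal
tensors of the members of $\cE$. The limit of the tensor for $E$ has pivot $c_E$, and its only
other non-zero entries are the four $\theta_lu_{E,l}$. By Theorem \ref{thm:main}, the
multiview ideals tend to $I_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
(a) Let $Z\supseteq\Gamma_n$ be a component. For $k\geq3$, restriction to the cameras $1,2,k$
maps $Z$ onto $\Gamma_3$, by Theorem \ref{thm:three}. Geometric integrality is an open condition
in flat proper families, so $V(I)$ is an irreducible threefold for general $I\in Z$. It is then
the closure of the image of the single transfer $\tau_b$ with $b=2e_1+e_2$. That transfer uses
only the tensors of the triples $\{1,2,k\}$, and $V(I)$ determines $I$ by
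Lemma \ref{lem:basis}. So $I$ is determined by $n-2$ points of $\Gamma_3$ lying over one general
point of $\Gamma_2$. This gives $\dim Z\leq7+(18-7)(n-2)=11n-15$.

(b) Apply \eqref{eq:normal} to the cameras $1,2,k$. Let $\beta_k$ be the coefficient of $y_2$ in
$h_{21}$, and let $\beta_k'$ be the coefficient of $y_1$ in $h_{12}$. These functions on $\cU_n$
have degree one. The product $h_{12}h_{21}$ depends only on $F_{12}$, so
\begin{equation}\label{eq:ufd}
\beta_3\beta_3'=\beta_4\beta_4' .
\end{equation}
Note that $\beta_k$ is the coefficient of $y_1y_2y_k$ in $G_{1;2k}$ minus the coefficient of
$y_1x_2$ in $F_{12}$. For cameras with rows $\zz_i,\yy_i,\xx_i$, and with
$[v\,v']=\det(\zz_1,\zz_2,v,v')$, we get
$$\beta_k=\frac{[\xx_1\yy_2]}{[\yy_1\yy_2]}-\frac{[\xx_1\zz_k]}{[\yy_1\zz_k]} .$$
Exchanging the indices $1$ and $2$ gives $\beta'_k$. All four functions in \eqref{eq:ufd} are
non-zero on $\Gamma_n$. Moreover, $\beta_3$ depends on $\zz_3$, while $\beta_4$ and $\beta_4'$ do
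not. If $\Gamma_n$ were smooth at $M_n$, the positively graded ring $K[\Gamma_n\cap\cU_n]$ would be
a polynomial ring. Its non-zero elements of degree one are irreducible, so \eqref{eq:ufd} would
contradict unique factorization.

(c) We use Erd\H{o}s's deletion method. Select each $4$-subset of $[n]$ independently with
probability $p=4n/\binom n4$. The expected number of cycles of length $2j$ in the incidence
graph is at most $(n^3p)^j$, which is bounded as $n\to\infty$. Delete one set from each cycle
with $j\leq k$. For large $n$ this yields a family $\cE$ with $|\cE|\geq3n$ and with no such
cycles. The ideals $I_t$ form a family of dimension $4|\cE|>11n-15$, so a general one is not in
$\Gamma_n$. The members of $\cE$ contained in any $k$ cameras have an acyclic incidence graph,
and Lemma \ref{lem:forest} applies to the restriction.

A multihomogeneous polynomial of total degree at most $k/4$ involves at most $k$ cameras.
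If it vanishes on $\Gamma_n$, then it vanishes on $\Gamma_k$, and hence at $I_t$.
\end{proof}

\section{The Dimension of the Hilbert Scheme}

By Theorem \ref{thm:three}, $\Gamma_3$ is the largest component of $\cH_3$. This is
special to three cameras.

\begin{theorem}\label{thm:dim}
For every $n\geq4$ we have $\dim\cH_n>11n-15$. Moreover,
$$\dim\cH_n=\tfrac29\,n^3+O(n^2).$$
\end{theorem}

The first statement follows from three examples. In each, any member of the monic system that
is not mentioned is a monomial.

\begin{example}[Four cameras]\label{ex:four}
Split the cameras into the pairs $\{1,2\}$ and $\{3,4\}$. Choose general bilinear forms $F_{12}$
on $V_1\times V_2$ and $F_{34}$ on $V_3\times V_4$. For each $i$, let $\{j,k\}$ be the pair not
containing $i$. Choose linear forms $f_{ji}\in x_j+Ky_j$ and $f_{ki}\in x_k+Ky_k$ such that
$F_{jk}$ vanishes on $\{f_{ji}=f_{ki}=0\}$. This is a one-parameter choice. Put
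\begin{gather*}
F_{ij}=f_{ij}f_{ji},\qquad F_{ik}=f_{ik}f_{ki},\qquad
G_{j;ik}=f_{ji}\,y_iy_k,\qquad G_{k;ij}=f_{ki}\,y_iy_j,\\
G_{i;jk}=(x_i+\gamma_iy_i)y_jy_k+\eta_if_{ij}y_j+\eta_i'f_{ik}y_k .
\end{gather*}
This system vanishes on $\{F_{12}=0\}\subset V_1\times V_2$, on $\{F_{34}=0\}\subset V_3\times V_4$,
and on the four threefolds $\{f_{ji}=f_{ki}=G_{i;jk}=0\}\subset V_i\times V_j\times V_k$. Together
they cover all $2+2+4\cdot3=16$ elements of $D_3$. We have used $3+3+4\cdot4=22$ parameters.
The origins of the $V_i$ are the kernels of the fundamental matrices $F_{12}$ and $F_{34}$, so
moving them adds $8$ parameters. Hence $\dim\cH_4\geq30>29$.
\end{example}

\begin{example}[Five cameras]
Index the cameras by $\ZZ/5$. Each of the ten triples has a unique element $i$ such that the
other two elements $j,k$ satisfy $j+k=2i$. For these put
$$G_{i;jk}=(x_i+\gamma y_i)y_jy_k+x_i(\eta y_j+\eta'y_k),$$
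with independent general parameters for each triple. The two pairs $\{j,k\}$ that go with the
same $i$ are disjoint. It follows that the system vanishes on the ten hypersurfaces
$\{G_{i;jk}=0\}\subset V_i\times Y_j\times Y_k$, and these cover all $30$ elements of $D_3$.
The lines $Y_l$ are determined by the forms $F_{ij}=x_ix_j$. The origin of $V_l$ is the image of
any component that is constant in the $l$th plane. Moving these five flags adds $15$ parameters
to our $30$. Hence $\dim\cH_5\geq45>40$.
\end{example}

\begin{example}[Six or more cameras]\label{ex:six}
For each pair choose a non-degenerate bilinear form $F_{ij}$ on $V_i\times V_j$. It identifies
$\PP(V_i)$ with $\PP(V_j)$. For each triple, the composite of the three identifications has a
fixed point. So there are lines $L_i,L_j,L_k$ through the origins such that $F_{ij}$, $F_{ik}$ and
$F_{jk}$ vanish on $L_i\times L_j\times L_k$. Take general linear coordinates on each $V_i$, and let
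$G_{i;jk}$ be $y_jy_k$ times the equation of this $L_i$. After scaling we have a monic system.
It vanishes on the hypersurfaces $\{F_{ij}=0\}\subset V_i\times V_j$ and on the products
$L_i\times L_j\times L_k$, and these cover $D_3$. Moving the origins as well, we find
$$\dim\cH_n\,\geq\,3\tbinom n2+2n\,=\,11n-15+\tfrac32(n-2)(n-5).$$
\end{example}

The asymptotic formula needs a denser construction and a matching upper bound.

\begin{lemma}\label{lem:lower}
We have $\dim\cH_n\geq\frac43\binom n3-O(n^2)$.
\end{lemma}

\begin{proof}
A {\em block} is a pair $(C,j)$, where $C\subset[n]$ is a triple, called its {\em base}, and
$j\notin C$. Its {\em sides} are the three triples $C-i+j$ with $i\in C$. We first find
$\frac13\binom n3-O(n^2)$ blocks whose sides are all distinct, with no side equal to a base.

Bisect $[n]$ repeatedly, as evenly as possible, down to singletons. Identify each part of size
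$N$ with $\ZZ/N$, and take its $3$-subsets with sum zero as bases. Every pair in that part lies
in at most one of them, and all but at most $N$ pairs lie in one. Form the blocks $(C,j)$, where
$C$ is one of the bases chosen for a part and $j$ lies in the sibling part. Each triple is first
split by a unique bisection, so it is a side of at most one block. The sum of $N^2$ over all
parts is $O(n^2)$. Hence there are $O(n^2)$ bases, and all but $O(n^2)$ triples are sides.
Now discard the $O(n^2)$ blocks that have some base as a side.

For each remaining block choose four general scalars $\gamma$ and $t_i$, $i\in C$. Put
$f=y^C-\sum_{i\in C}t_iy^{C-i}$ and
$$H_{C+j}=y_jf,\qquad G_{j;C-i}=(x_j+\gamma y_j)\,y^{C-i}\quad\text{for }i\in C .$$
Let all other members of the system be monomials. To the block we attach the threefold
$$\{f=0\}\times\{x_j+\gamma y_j=0\}\ \subset\ \Bigl(\prod_{i\in C}Y_i\Bigr)\times V_j ,$$
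which covers its three sides. No side of another block is contained in $C+j$, so the whole system
vanishes on this threefold. It also vanishes on all prisms and on the cubes of all triples that
are not sides. We obtain a family in $\cU_n$ with four parameters for each block.
\end{proof}

\begin{lemma}\label{lem:upper}
For $n\geq3$ we have $\dim\cH_n\leq\frac43\binom n3+8\binom n2+3n(n-2)$.
\end{lemma}

\begin{proof}
{\em Step 1: reduction to one fiber.}
Let $P_{i;jk}$ be the coefficient of $x_i$ in $G_{i;jk}$. For fixed $i$, these forms are a
Gr\"obner basis in $K[y_l,z_l:l\neq i]$. Indeed, for a non-zero combination
$P=\sum c_{jk}P_{i;jk}$ over that ring, the leading monomial of $\sum c_{jk}G_{i;jk}$ is
$x_i\tin(P)$, and this must lie in $M_n$. So the $P_{i;jk}$ are the reduced Gr\"obner basis of a
point of $H_{2,n-1}$. That scheme is irreducible of dimension $3(n-2)$, by
\cite[Theorem 4.1]{CS}.

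Consider the morphism on $\cU_n$ that records all $F_{ij}$ and all $P_{i;jk}$. Its image has
dimension at most $8\binom n2+3n(n-2)$. Let $\cN$ be its fiber through $M_n$. Every component of
$\cH_n$ contains $M_n$, so it suffices to prove $\dim\cN\leq\frac43\binom n3$.

\smallskip
{\em Step 2: the ideals in $\cN$.}
Let $I\in\cN$, so that $F_{ij}=x_ix_j$ and $P_{i;jk}=y_jy_k$. From now on $b$ denotes a triple
$\{i,j,k\}\subseteq[n]$. By \eqref{eq:normal} we have $h_{ji}y_k=h_{ki}y_j$ and $h_{ij}h_{ji}=0$.
Hence there are scalars $\gamma_i^b$ with
$$G_{i;jk}=(x_i+\gamma_i^by_i)y_jy_k,\qquad\gamma_i^b\gamma_j^b=0\quad\text{for }i\neq j .$$
Take a general transfer of type $2e_i+e_j$. Its $i$th point is general, so the equations
$F_{ik}$ give $x_k=0$ for $k\neq i$. Its $j$th point is then general on $Y_j$, and $G_{i;jk}$ gives
$y_k=0$ for $k\neq i,j$. Thus $V(I)$ contains all prisms. It follows that the quartics have the form
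$$H_E=y^E-\sum_{l\in E}t_l^{E-l}\,y^{E-l}.$$
We call $\gamma_i^b$ for $i\in b$ and $t_l^b$ for $l\notin b$ the {\em parameters of $b$}.
Together they determine $I$.

The dehomogenized ideal contains no non-zero polynomial in the three $y_i$ with $i\in b$. So these
are algebraically independent on some component $X$ of its affine variety. The equation $H_{b+l}$
shows that $y_l$ vanishes on $X$ exactly when $t_l^b=0$. Therefore the $y_l$ that are non-zero on
$X$ are those indexed by
$$\sigma=\sigma(b):=b\cup\{l:t_l^b\neq0\}.$$
For a triple $b'\subseteq\sigma$ and $l\notin\sigma$, restricting $H_{b'+l}$ to $X$ gives
$t_l^{b'}=0$. So $\sigma(b')\subseteq\sigma$. We also have $\gamma_i^{b'}=-x_i/y_i$ on $X$ whenever
$i\in b'\subseteq\sigma$. Call this common value $\gamma_i$. At most one of the $\gamma_i$ is non-zero.

In the coordinates $v_l=1/y_l$ the quartics become linear:
\begin{equation}\label{eq:linear}
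\sum_{l\in E}t_l^{E-l}v_l=1 .
\end{equation}
For $\rho\subseteq\sigma$, let $L_\rho\subseteq K^\rho$ be the affine space defined by
\eqref{eq:linear} for all $E\subseteq\rho$. No four coordinates are independent on it, so
$\dim L_\rho\leq3$. Hence $L_\sigma$ is the closure of the image of $X$, and it has dimension $3$.

The linear parts of the functions $v_l$ on $L_\sigma$ define a matroid of rank $3$ on $\sigma$.
Its bases are exactly the triples $b'$ with $\sigma(b')=\sigma$. Indeed, for a basis $b'$ we can use
the same component $X$. Conversely, if $\sigma(b')=\sigma$, then \eqref{eq:linear} expresses every
$v_l$ in terms of those indexed by $b'$. For a basis $b'$ and $l\in\sigma-b'$, the affine relation among
the coordinates in $b'+l$ is unique up to scaling. So $L_\sigma$ and $\gamma=(\gamma_i)_{i\in\sigma}$
determine the parameters of all bases.

\smallskip
{\em Step 3: counting parameters.}
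Stratify $\cN$ according to which parameters vanish. On each stratum the sets $\sigma(b)$ and their
matroids are constant. We treat these sets in order of increasing size. When we reach $\sigma$, the
parameters of its dependent triples are already fixed. Let $N$ be the number of its bases, and let
$\pi$ be the dimension of the set of remaining choices for $(L_\sigma,\gamma)$. Every triple is a
basis for exactly one $\sigma$. So it is enough to show $\pi\leq\frac43N$.

We use two observations. First, $\gamma$ contributes at most one parameter. It contributes none if
there is a loop or a parallel pair, because then every element lies in a dependent triple.

Second, if $\rho\subset\sigma$ has rank $r\leq2$, then the projection $\Lambda$ of $L_\sigma$ to
$K^\rho$ depends on at most $r+1$ parameters. To see this, add a set $\rho'$ of $2-r$ elements so that
the rank becomes $2$. The space $L_{\rho\cup\rho'}$ is already fixed, and it contains
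$\Lambda\times K^{\rho'}$. So it equals $\Lambda'\times K^{\rho'}$ with $\dim\Lambda'\leq r+1$.
Then $\Lambda$ is either $\Lambda'$ or a hyperplane in it.

Suppose that the non-loops form exactly three parallel classes, of sizes $k_1,k_2,k_3$. Then
$N=k_1k_2k_3$. If $N=1$, the loops and $\gamma$ together give $\pi\leq1$. If $N>1$, add the loops to a
class of size at least two. Then $L_\sigma$ is the product of its three projections, and
$\pi\leq2\,|\{i:k_i\geq2\}|\leq N$.

Suppose next that there are more than three classes, but no four elements in general position.
Then all classes but one lie on a line. If the exceptional class has size $k$, then $N\geq3k$, and
$L_\sigma$ is the product of a projection of rank two and a projection of rank one. For $k=1$ we get
$\pi\leq3+1$, where the last parameter is $\gamma$. For $k\geq2$ we get $\pi\leq3+2$.
In both cases $\pi\leq\frac43N$.

Finally, suppose that four elements are in general position. The projection of $L_\sigma$ to them is
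a hyperplane in $K^4$, which has four parameters. The loops and $\gamma$ together add at most one.
Each of the $k$ remaining non-loops is an affine function on a $3$-space, so it adds at most four.
It also forms a basis with at least three of the six pairs from our four elements. Hence
$\pi\leq5+4k\leq\frac43(4+3k)\leq\frac43N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Examples \ref{ex:four}--\ref{ex:six} give the inequality. Lemmas \ref{lem:lower} and
\ref{lem:upper} give the asymptotic formula.
\end{proof}

Theorem \ref{thm:main} presents $\cH_n$ by equations for every $n$, but we have decomposed it into
components only for $n=3$. For $n\geq4$ we do not know the list of components or the exact
dimension. The first open case is $\cH_4$, where Example \ref{ex:four} is a natural starting point.

\end{document}
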